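\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fv}{\mathfrak v}

\title{The Kan construction and genuine equivariant homotopy equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a reduced CW-complex, $K$ its Kan group, and $G$ a Lie group. Huebschmann constructed a conjugation equivariant weak homotopy equivalence $\Phi$ from $|\Hom(K,G)|$ to $\Map^o(Y,BG)$ and left open whether it is a genuine one. We show that $\Phi$ is always a homotopy equivalence, and that inverse and homotopies can be chosen equivariant under a separation condition on the maximal central torus of the identity component. All linear, semisimple, and simply connected groups satisfy this condition. For the bar construction $BG$, the equivariant statement is false without some hypothesis, even for the circle and a nilpotent group of dimension three. For the fat realization of the nerve it holds for every topological group, naturally in the group.
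\end{abstract}

\maketitle

\section*{Introduction}

Gauge fields on a space $Y$, taken up to based gauge transformations, are described homotopically by the space $\Map^o(Y,BG)$ of based maps into the classifying space of the structure group $G$. The residual symmetry is the action of $G$ by conjugation. {\sc Huebschmann} \cite{Hu} built a combinatorial model for this space from the Kan group $K$ of a reduced CW-complex $Y$. His main result \cite[Theorem 1.7]{Hu} says that, for a Lie group $G$, a certain $G$-map
\[
\Phi\colon |\Hom(K,G)|\longrightarrow \Map^o(Y,BG)
\]
is a weak homotopy equivalence. He left open whether it is a genuine one. The best statement one could hope for is that $\Phi$ is a $G$-homotopy equivalence for all $Y$ and all $G$, so that the model retains the residual symmetry in full. We shall decide this statement.

The answer is governed by the Lie algebra $\ft$ of the maximal central torus of the identity component of $G$. By Theorem \ref{main} below, $\Phi$ is a $G$-homotopy equivalence for every $Y$, finite or not, provided each non-zero point of $\ft$ is separated from $0$ by a continuous invariant function on the Lie algebra of $G$. This covers all linear, semisimple, and simply connected groups. Conversely, if $\Phi$ is a $G$-homotopy equivalence for $Y=S^1$, then each such point is separated from $0$ by invariant neighborhoods. Hence the hoped for statement fails for the Heisenberg group with circle center. Any group of automorphisms may take the place of conjugation, and the trivial group yields a genuine homotopy equivalence for all $G$. So far $BG$ is the bar construction, that is, the lean realization of the nerve. With the fat realization the hoped for statement is true, even for arbitrary topological groups and naturally in $G$; this is Theorem \ref{fat}.

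The non-equivariant assertion lies close to earlier work. For finite $Y$ one can approach it through Milnor's theorem on the CW-type of mapping spaces \cite{Mi2}, and Waner \cite{Wa} provides the corresponding tool for compact groups of symmetries. The closest result known to us is due to {\sc Vogt} \cite[Proposition 1.9]{Vo}, who strengthens a theorem of Fuchs \cite{Fu}: for well-pointed monoids with grouplike target, the functor $B$ is a genuine homotopy equivalence from a space of homotopy homomorphisms to a space of based maps. Our non-equivariant assertion is a variant of this. The new content concerns non-compact groups of symmetries, to which these results do not apply. For example, a continuous class function on $\mathrm{SL}(2,\R)$ cannot tell a unipotent element from $e$. Thus $e$ is not an equivariant neighborhood deformation retract, and Steenrod's proof \cite{St} that $EG\to BG$ is locally trivial has no equivariant counterpart.

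Our main device replaces that proof. A point of $EG$ is a step function with values in $G$, and a local trivialization has to select a predominant value, continuously and equivariantly. We obtain it from a semiflow on the cone over $G$, modelled on the majority vote algorithm of Boyer and Moore \cite{BM}. This is done in Section 2. The obstructions in Section 3 rest on the remark that a small loop stays small however often it is traversed. In Section 4 we derive exact criteria for several classes of groups. We do not obtain one for all Lie groups: our sufficient condition is equivalent to the equivariant numerability of the universal bundle, but we do not know whether it is always necessary for $\Phi$.

All spaces, products, and function spaces are taken in the category of $k$-spaces. Lie groups need not be connected.

\section{The comparison map}

Let $G$ be a topological group, and consider the tuples
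\[
(g_0,\dots,g_q;t_0,\dots,t_q)\in G^{q+1}\times\Delta_q,\qquad q\ge0 .
\]
The \emph{fat} space $EG$ is the quotient in which a pair $(g_i,t_i)$ with $t_i=0$ may be deleted. In the \emph{lean} space $EG$ we may moreover merge two consecutive pairs with $g_i=g_{i+1}$ into $(g_i,t_i+t_{i+1})$. A point of the latter is a step function on $[0,1]$ which takes the values $g_i$ on consecutive intervals of lengths $t_i$. In either case $G$ acts by left translation, and the orbit space $BG$ is the fat, respectively lean, realization of the nerve of $G$, cf.\ \cite{BH,Se}. We write $p\colon EG\to BG$ for the projection and take the 0-simplex as base point. We define
\[
\iota\colon G\longrightarrow\Omega BG,\qquad \iota(g)(s)=p(e,g;1-s,s).
\]
\emph{The lean model is meant unless we say otherwise.}

Let $Y$ be a reduced CW-complex and $K$ its Kan group \cite{Ka}. It is a free simplicial group with $\pi_0K=\pi_1Y$. The realization $|\Hom(K,G)|$ of the cosimplicial space $\Hom(K_\bullet,G)$ is its total space, and it is identified with $\Hom(|K|,G)$ by \cite[Proposition 1.3]{Hu}. As in \cite[(1.6)]{Hu}, we fix a based homotopy equivalence $\rho\colon Y\to B|K|$ and put
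\[
\Phi(\phi)=(B\phi)\circ\rho .
\]
The fat and lean models of $B|K|$ are homotopy equivalent \cite[Appendix A]{Se}, so this makes sense for both.

Let $\Gamma$ be a group of automorphisms of $G$. It acts on all the spaces just defined, and $\iota$ and $\Phi$ are $\Gamma$-maps. A \emph{$\Gamma$-equivalence} is a $\Gamma$-map which has an inverse $\Gamma$-map up to $\Gamma$-homotopies. A \emph{$\Gamma$-fibration} is a $\Gamma$-map with the homotopy lifting property for all $\Gamma$-spaces. We call $p$ \emph{$\Gamma$-numerable} if there are countably many $\Gamma$-invariant continuous functions $\psi_j\colon BG\to[0,1]$ such that the sets $O_j=\{\psi_j>0\}$ cover $BG$, together with continuous maps $m_j\colon p^{-1}O_j\to G$ which commute with $\Gamma$ and with left translations. The same definitions apply when $\Gamma$ is a small category of topological groups and continuous homomorphisms. Then $\Gamma$-spaces are diagrams, and equivariance means naturality.

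For a Lie group $G$, let $G_0$ be the identity component, $\fg$ the Lie algebra, and $\fz$ the center of $\fg$. The group $Z=\exp\fz$ is the identity component of the center of $G_0$. Write $\Lambda$ for the kernel of $\exp\colon\fz\to Z$ and $\ft$ for its real span. Then $T=\ft/\Lambda$ is the maximal central torus of $G_0$. Since $\pi_2$ of the Lie group $G_0/T$ is zero, \emph{the map from $\Lambda=\pi_1T$ to $\pi_1G$ is injective}.

\begin{theorem}\label{main}
Let $G$ be a Lie group and $\Gamma$ a group of automorphisms of $G$. Consider the following statements.
\begin{enumerate}
\item[(a)] For every non-zero $H\in\ft$ there is a continuous $\Gamma$-invariant function $u\colon\fg\to\R$ with $u(H)\ne u(0)$.
\item[(b)] The projection $p\colon EG\to BG$ is $\Gamma$-numerable.
\item[(c)] $\Phi$ is a $\Gamma$-equivalence for every $Y$.
\item[(d)] $\Phi$ is a $\Gamma$-equivalence for some $Y$ with $\mathrm H^1(Y;\Z)\ne0$.
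\item[(e)] For every non-zero $H\in\ft$, the points $H$ and $0$ have disjoint $\Gamma$-invariant neighborhoods in $\fg$.
\end{enumerate}
Then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Leftrightarrow\mathrm{(d)}\Rightarrow\mathrm{(e)}$.
\end{theorem}

\begin{corollary}\label{cases}
For every Lie group $G$ and every $Y$, the map $\Phi$ is a homotopy equivalence. It is a $\Gamma$-equivalence in each of the following cases.
\begin{enumerate}
\item $\Gamma$ preserves a norm on $\fg$.
\item $G_0$ is semisimple or simply connected, and $\Gamma$ is arbitrary.
\item $\Gamma=G$ acts by conjugation, and $G$ has a finite dimensional representation whose derivative is injective on $\ft$; for example, $G$ is linear.
\item $\Gamma=G$ acts by conjugation, $\pi_0G$ is finite, and $\ft\cap[\fg,\fg]=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check (a). In case (1), which includes the trivial group $\Gamma$, take the norm. In case (2) we have $\ft=0$. In case (3), with derived representation $\pi$, take $u(X)=\operatorname{Re}\tr\pi(X)^2$. It is negative on $\ft\smallsetminus0$ since there $\pi(H)$ is non-zero and semisimple with imaginary eigenvalues. In case (4), choose a linear form which vanishes on $[\fg,\fg]$ but not on $H$. It is $G_0$-invariant, and we take the sum of the squares of its finitely many $G$-translates.
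\end{proof}

\begin{theorem}\label{fat}
Let $BG$ be the fat realization, and let $\Gamma$ be any small category of topological groups. Then $\Phi$ is a $\Gamma$-equivalence for every $Y$. In particular, it is a $G$-homotopy equivalence for every topological group $G$.
\end{theorem}

We prepare the proofs by reducing both theorems to properties of $p$. The $\Gamma$-equivalences and $\Gamma$-fibrations are the weak equivalences and fibrations of a model structure on $\Gamma$-spaces in which every object is fibrant. It is simplicial, with cotensors $\Map(|S|,-)$; see \cite{SV,Co,BR}. We use two standard consequences \cite{Hi}.
\begin{enumerate}
\item[(A)] A $\Gamma$-equivalence between two $\Gamma$-fibrations over the same base, compatible with the projections, induces a $\Gamma$-equivalence of the fibres over a fixed point.
\item[(B)] A degreewise $\Gamma$-equivalence between Reedy fibrant cosimplicial $\Gamma$-spaces induces a $\Gamma$-equivalence of total spaces \cite[\S18.6]{Hi}.
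\end{enumerate}
Here $A^\bullet$ is \emph{Reedy fibrant} if, for each $q$, the map from $A^q$ to the matching space is a $\Gamma$-fibration. The matching space is the limit of the $A^k$ over the surjections $[q]\to[k]$ with $k<q$. The next two lemmas hold for both models of $BG$ and for any small category $\Gamma$ of topological groups.

\begin{lemma}\label{circle}
If $\iota$ is a $\Gamma$-equivalence, so is $\Phi$, for every $Y$. If $\Phi$ is a $\Gamma$-equivalence for some $Y$ with $\mathrm H^1(Y;\Z)\neq0$, so is $\iota$.
\end{lemma}

\begin{proof}
Composition with $\rho$ is a $\Gamma$-equivalence. Hence we may replace $\Phi$ by
\[
B_K\colon\Hom(|K|,G)\longrightarrow\Map^o(B|K|,BG),\qquad\phi\mapsto B\phi .
\]
Realization commutes with finite products and with colimits, so $B|K|$ is the realization of $q\mapsto BK_q$. Thus $B_K$ is the map of total spaces induced by the cosimplicial map
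\[
\Hom(K_q,G)\longrightarrow\Map^o(BK_q,BG),\qquad q\ge0 .\tag{1.a}
\]

Choose a CW-basis of $K$ \cite{Ka}. It consists of free bases $S_q$ of the groups $K_q$, closed under degeneracies. The circles labelled by $S_q$ form a deformation retract of the CW-complex $BK_q$. Restriction to them is a $\Gamma$-equivalence from $\Map^o(BK_q,BG)$ to $(\Omega BG)^{S_q}$, and its composite with (1.a) is the product of $S_q$ copies of $\iota$. So (1.a) is a $\Gamma$-equivalence when $\iota$ is.

Both cosimplicial spaces are Reedy fibrant. On the left, the matching map is the projection of $G^{S_q}$ onto the factors indexed by degenerate elements. On the right, it is the restriction to the subcomplex $\bigcup_jB(s_jK_{q-1})$, or to the base point when $q=0$. Restriction to a subcomplex $L$ of a CW-complex $L'$ is a $\Gamma$-fibration, because a retraction of $L'\times I$ onto $L'\times0\cup L\times I$ provides equivariant lifts. Now (B) gives the first assertion.

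If $\mathrm H^1(Y;\Z)\ne0$, there is a surjection $K\to\pi_0K\to\Z$ onto the constant simplicial group $\Z$. An element of $K_0$ over $1$ and its degeneracies split it. Hence $B_{\Z}$ is a retract of $B_K$, and it is a $\Gamma$-equivalence when $B_K$ is. Restriction to the circle in $B\Z$ turns $B_{\Z}$ into $\iota$.
\end{proof}

\begin{lemma}\label{num}
If $p$ is $\Gamma$-numerable, then $\iota$ is a $\Gamma$-equivalence.
\end{lemma}

\begin{proof}
Hurewicz's argument \cite{Hz} shows that $p$ is a $\Gamma$-fibration. We recall it to make the equivariance visible. The map $x\mapsto m_j(x)^{-1}x$ descends to a continuous section $\zeta_j$ over $O_j$. The rule $(x,b)\mapsto m_j(x)\zeta_j(b)$ transports $x\in p^{-1}O_j$ to the fibre over $b\in O_j$, and it fixes $x$ when $b=p(x)$. For a word $(j_1,\dots,j_n)$ and an integer $l\ge1$, consider the function
\[
\omega\longmapsto\max\Bigl(0,\ \min_i\ \min_{(i-1)/n\le s\le i/n}\psi_{j_i}(\omega(s))-\frac1l\Bigr)
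\]
on the space of paths in $BG$. Along a path in its closed support, the word defines a transport between any two parameter values. Enumerate these functions as $\chi_1,\chi_2,\dots$; they have no common zero. The functions $\max(0,\chi_k-k\sum_{i<k}\chi_i)$ form a locally finite family without common zero, and we normalize them to a partition of unity $(\pi_k)$. Lift a path $\omega$ by using the transport of the $k$-th word on the interval from $\sum_{i<k}\pi_i(\omega)$ to $\sum_{i\le k}\pi_i(\omega)$. This is a continuous lifting function, and each step of its construction commutes with $\Gamma$.

The homotopy
\[
h_s(g_0,\dots,g_q;t_0,\dots,t_q)=(e,g_0,\dots,g_q;1-s,st_0,\dots,st_q)
\]
contracts $EG$ equivariantly. Assigning to $x$ the path $s\mapsto ph_s(x)$ maps $p$ to the based path fibration of $BG$. Both total spaces are $\Gamma$-contractible, and the map on the fibres is $\iota$. Now apply (A).
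\end{proof}

\begin{proof}[Proof of \textup{(\ref{fat})}]
We use the familiar cover by stars of barycenters. Arrange the coordinates of a point of the fat space $EG$ in decreasing order $t_{(0)}\ge t_{(1)}\ge\cdots$, followed by zeros, and put $\psi_k=t_{(k)}-t_{(k+1)}$. Where $\psi_k>0$, the $k+1$ largest coordinates are positive and occupy a well defined set of positions. Let $i$ be the first of these positions, and put $m_k=g_i$. These maps are continuous, unchanged by the deletion of a pair with zero coordinate, and natural in $G$; and $m_k$ commutes with left translations. Since $\sum\psi_k=t_{(0)}>0$, the projection $p$ is $\Gamma$-numerable. Lemmas \ref{num} and \ref{circle} finish the proof.
\end{proof}

The two lemmas also give $\mathrm{(b)}\Rightarrow\mathrm{(c)}\Leftrightarrow\mathrm{(d)}$ in Theorem \ref{main}. The remaining implications occupy the next two sections.

\section{The universal bundle of a Lie group}

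We first produce an invariant exponential chart. The use of the spectrum of $\ad X$ goes back to Lazard and Tits \cite{LT}; condition (a) takes care of the center.

\begin{lemma}\label{gauge}
Assume \textup{(a)}. There is a continuous $\Gamma$-invariant function $\nu\colon\fg\to[0,\infty)$, with $\nu(sX)=s\nu(X)$ for $s\ge0$, such that $\exp$ maps $\{\nu\le1\}$ homeomorphically onto a closed subset $F$ of $G$ and $\{\nu<1\}$ onto an open subset $U$.
\end{lemma}

\begin{proof}
The image of $\Gamma$ in $\mathrm{GL}(\Lambda)$ is finite. Otherwise it is unbounded, and there are $H_k\to0$ in $\ft$ and $\gamma_k\in\Gamma$ with $\gamma_kH_k\to H\neq0$, contrary to (a). Choose an invariant norm on $\ft$ with $|\lambda|\ge1$ for all non-zero $\lambda\in\Lambda$, and let $\Sigma$ be its unit sphere. By (a) and compactness, a finite sum of squares of invariant functions is zero at $0$ and positive on $\Sigma$. Composing it with a real function, we get an invariant continuous $u\colon\fg\to[0,1]$ which is $0$ near $0$ and $1$ near $\Sigma$. The function
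\[
v(X)=\max\Bigl(u(X),\ \max_{H\in\Sigma}\bigl(1-u(X+H)\bigr)\Bigr)
\]
is invariant and continuous, and it vanishes near $0$. (If $\ft=0$, take $v=0$.) Let $\sigma(X)$ be the spectral radius of $\ad X$, and put
\[
\nu(X)=\max\Bigl(\sigma(X),\ 3\sup_{s>0}\frac{v(sX)}s\Bigr).
\]
For $X$ in a bounded set, the terms with small $s$ vanish and those with large $s$ are uniformly small. Hence $\nu$ is finite and continuous. It is invariant and homogeneous, and $\nu\ge3$ on $\Sigma$.

If $\sigma(X)\le1$, then $\exp$ is a local diffeomorphism at $X$, and $\ad X$ is the principal logarithm of $\Ad\exp X$. In particular $U$ is open. Suppose that two points of $\{\nu\le1\}$ have the same exponential. They have the same image under $\ad$, so they are of the form $X$ and $X+\lambda$ with $\lambda\in\Lambda$. If $\lambda\ne0$, put $s=1/|\lambda|\le1$. Then $v(sX)\le1/3$ gives $u(sX+s\lambda)\ge2/3$, while $v(s(X+\lambda))\le1/3$ gives $u(sX+s\lambda)\le1/3$. So $\exp$ is injective on $\{\nu\le1\}$.

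It remains to show that it is proper there. Let $\nu(X_k)\le1$, and suppose that $\exp X_k$ converges. The principal logarithm is continuous on the closed set of operators with spectrum in $\{e^z:|z|\le1\}$, so $\ad X_k$ converges. Thus $X_k$ is the sum of a convergent sequence and a sequence in $\fz$. The exponentials of the latter converge in the closed subgroup $Z=\fz/\Lambda$. Hence $X_k=X_k'+\lambda_k$ with $X'_k$ bounded and $\lambda_k\in\Lambda$. If the $\lambda_k$ were unbounded, a subsequence of $X_k/|\lambda_k|$ would converge to a point of $\Sigma$ at which $\nu=0$. So the $X_k$ are bounded.
\end{proof}

Write $\log$ for the inverse of $\exp$ on $F$. Define $\delta\colon G\to[0,1]$ by $\delta=\nu\circ\log$ on $F$ and $\delta=1$ outside $U$. This function is continuous and invariant. Let
\[
C=([0,\infty)\times G)/(0\times G)
\]
be the open cone, with points $[w,g]$ and apex $o$. Think of $g$ as a candidate and of $w$ as its lead in a vote. The semiflow below describes the effect of votes for $e$. A candidate near $e$ gains and is drawn towards $e$. A remote one loses its lead and is then replaced by $e$.

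\begin{lemma}\label{flow}
Assume \textup{(a)}. There is a continuous $\Gamma$-equivariant semiflow $(\Psi_\tau)_{\tau\ge0}$ on $C$ with $\Psi_\tau(o)=[\tau,e]$.
\end{lemma}

\begin{proof}
Assign to $[w,g]$ the \emph{masses} $a=(1-\delta(g))w$ and $b=\delta(g)w$. For $\tau\ge0$, define $a'$, $b'$, and $w'$ by
\[
\min(a',b')=\min(a,b),\qquad a'-b'=a-b+\tau,\qquad w'=a'+b' .
\]
Then $(a,b)\mapsto(a',b')$ is a continuous semiflow on the closed quadrant. We have $a'\ge a$ and $b'\le b$, and $b'=b$ when $b\le a$.

If $a>0$, then $g\in U$, and we put
\[
\Psi_\tau[w,g]=[w',\exp(\mu\log g)],\qquad \mu=\frac w{w'}\cdot\frac{b'}b ,
\]
where $b'/b$ is read as $1$ for $b=0$. Since $b'a\le ba'$, we have $\mu\le1$; and clearly $0\le\mu\le w/w'$. If $a=0$, we put
\[
\Psi_\tau[w,g]=\begin{cases}[w-\tau,g],&\tau\le w,\\ [\tau-w,e],&\tau\ge w.\end{cases}
\]
In both cases the new point has masses $(a',b')$; in the first case this follows from the homogeneity of $\nu$. The factor $\mu$ is multiplicative along orbits, and $\Psi_\tau[w,e]=[w+\tau,e]$. Hence $\Psi$ is a semiflow. It is plainly equivariant.

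Continuity may be checked on sequences in $[0,\infty)\times G\times[0,\infty)$. It is clear on the open set $\{a>0\}$, since there $b'/b=1$ near $b=0$. The restriction to the closed set $\{a=0\}$ is continuous as well. So let $(w_k,g_k,\tau_k)$ converge to $(w,g,\tau)$, with $a_k>0$ and $a=0$. Since $F$ is closed, $g\in F$ and $\log g_k\to\log g$. Moreover $w'_k\to|\tau-w|$. There are three cases.
\begin{itemize}
\item If $\tau<w$, then $b_k\to w$ and $b_k'\to w-\tau$, whence $\mu_k\to1$.
\item If $\tau>w$, then $\mu_k\to0$. For $w>0$ this holds because $b_k\to w$ and $b'_k\to0$. For $w=0$ it holds because $\mu_k\le w_k/w_k'$.
\item If $\tau=w$, then $w_k'\to0$ and the points $\exp(\mu_k\log g_k)$ stay in a compact set, so the images tend to $o$.
\end{itemize}
In each case the limit is $\Psi_\tau[w,g]$.
\end{proof}

\begin{proof}[Proof of $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}$ in \textup{(\ref{main})}]
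Assume (a). Let $G$ act on $C$ by left translation, and put $\Psi^g_\tau=g\circ\Psi_\tau\circ g^{-1}$. Let $J\subset[0,1]$ be a dyadic interval. For $x=(g_0,\dots,g_q;t_0,\dots,t_q)$, let $\tau_i$ be the length of the part of $J$ which lies in the $i$-th step, and define
\[
M_J(x)=\Psi^{g_q}_{\tau_q}\circ\dots\circ\Psi^{g_0}_{\tau_0}(o)\in C .
\]
This is continuous on each $G^{q+1}\times\Delta_q$. It respects the deletion of pairs because $\Psi_0$ is the identity, and it respects merging because $\Psi$ is a semiflow. Thus $M_J$ is a continuous map from $EG$ to $C$. It commutes with $\Gamma$ and with left translations. Its first coordinate, truncated at $1$, descends to an invariant function $\psi_J$ on $BG$. Where $\psi_J>0$, its second coordinate is the required map $m_J$. Every step function is constant on some dyadic interval $J$, say with value $g$, and then $M_J(x)=[\,|J|,g]$. So the sets $\{\psi_J>0\}$ cover $BG$.

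Conversely, assume (b), and choose $j$ such that $O_j$ contains the base point. The function $\chi(g)=\min_s\psi_j(\iota(g)(s))$ is continuous and invariant, and $\chi(e)>0$. Suppose that (a) fails at $H$. Applied to the functions $X\mapsto\chi(\exp cX)$ for $c\in\R$, this shows that $\chi$ is constant on $\exp\R H$, and hence on its closure $T'$. The latter is a non-trivial subtorus of $T$. Now $(g,s)\mapsto m_j(e,g;1-s,s)$ is defined on $T'\times I$. It is a homotopy from a constant map to a translate of the inclusion of $T'$ into $G$. This contradicts the injectivity of $\pi_1T\to\pi_1G$.
\end{proof}

\section{Obstructions}

In this section $G$ is a Lie group, and we assume (d). By Lemma \ref{circle}, $\iota$ is then a $\Gamma$-equivalence.

\begin{lemma}\label{power}
There are $\Gamma$-maps $f_n\colon G\to G$, for $n\ge1$, with $f_n(e)=e$ and with the following properties.
\begin{enumerate}
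\item $f_n$ induces multiplication by $n$ on $\pi_1G$.
\item For each neighborhood $N$ of $e$, there is a neighborhood of $e$ which is mapped into $N$ by all $f_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be an equivariant homotopy inverse of $\iota$. The loop $\iota(e)$ is the constant loop $*$. The element $r(*)$ lies in $G_0$ and is fixed by $\Gamma$. Replacing $r$ by $r(*)^{-1}r$, we obtain a $\Gamma$-map with $r(*)=e$ such that $r\iota$ induces the identity on $\pi_1G$. Let $\iota(g)^n$ be the loop $\iota(g)$ traversed $n$ times, and put $f_n(g)=r(\iota(g)^n)$. Concatenation induces the addition on $\pi_1\Omega BG$, whence (1).

Let $g_k\to e$, and let the $n_k$ be arbitrary. By compactness of $I$, each neighborhood of the base point of $BG$ contains the image of $\iota(g_k)$ for large $k$. The loop $\iota(g_k)^{n_k}$ has the same image. These loops therefore converge to $*$, and $f_{n_k}(g_k)\to e$. This proves (2).
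\end{proof}

\begin{proof}[Proof of $\mathrm{(d)}\Rightarrow\mathrm{(e)}$ in \textup{(\ref{main})}]
Let $\widetilde G$ be the universal covering group of $G_0$. Let $\tilde f_n\colon\fg\to\widetilde G$ be the lift of $f_n\circ\exp$ with $\tilde f_n(0)=e$. For $\lambda\in\Lambda$, write $[\lambda]$ for its class in $\pi_1G\subset\widetilde G$. Uniqueness of lifts and \ref{power}(1) give
\[
\tilde f_n(\gamma X)=\gamma\tilde f_n(X),\qquad \tilde f_n(X+\lambda)=\tilde f_n(X)[\lambda]^n .
\]
By \ref{power}(2), applied to an evenly covered $N$, there are an open ball $V$ about $0$ and a compact set $L\subset\widetilde G$ with $\tilde f_n(V)\subset L$ for all $n$.

Suppose that (e) fails at $H$. Then there are $X_k\to0$ in $\fg$ and $\gamma_k\in\Gamma$ with $\gamma_kX_k\to H$. Since $T$ is compact, there are an integer $m$ and a non-zero $\lambda\in\Lambda$ with $mH\in\lambda+V$. Fix $k$ so large that $X=mX_k$ and $X'=\gamma_kX-\lambda$ both lie in $V$. Then
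\[
[\lambda]^n=\tilde f_n(X')^{-1}\,\gamma_k\tilde f_n(X)\in L^{-1}\gamma_k(L)\qquad\text{for all }n .
\]
The set on the right is compact. But $[\lambda]$ has infinite order in the closed discrete subgroup $\pi_1G$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}. For the conjugation action there is a second obstruction, which can be read off from the Lie bracket.

\begin{theorem}\label{bracket}
Let $\Gamma=G$ act by conjugation, and assume \textup{(d)}. Let $\fv\subset\fg$ be a linear subspace spanned by brackets $[A,X]$ with $[A,\fv]=0$. Then $\fv\cap\ft=0$.
\end{theorem}

\begin{proof}
Fix $n$ and a point $c\in T$. By equivariance, $f_n(c)$ is central in $G_0$. Let $V$ be an open ball about $0$ which $\exp$ maps diffeomorphically onto an open set. On a smaller ball $V'$, the equation
\[
f_n(c\exp X)=f_n(c)\exp h(X)
\]
defines a continuous map $h\colon V'\to V$. As long as the arc $s\mapsto e^{s\ad A}X$ stays in $V'$, we have
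\[
h(e^{s\ad A}X)=e^{s\ad A}h(X).\tag{3.a}
\]
Indeed, both sides have the same exponential and agree at $s=0$, and the set of parameters where they agree is closed and open.

Choose a basis $W_i=[A_i,X_i]$ of $\fv$ with $[A_i,\fv]=0$. Let $Q$ be an open coordinate box about $0$ in $\fv$ whose closure lies in $V'$. For $W\in Q$ we have
\[
e^{(s/\varepsilon)\ad A_i}(W+\varepsilon X_i)=W+\varepsilon X_i+sW_i .
\]
Let $s$ range over the interval where $W+sW_i\in Q$. For small $\varepsilon>0$, formula (3.a) gives
\[
h_\varepsilon(s):=h(W+\varepsilon X_i+sW_i)=e^{(s/\varepsilon)\ad A_i}\,h(W+\varepsilon X_i).
\]
Write the characteristic polynomial of $\ad A_i$ as $x^m\chi(x)$ with $\chi(0)\ne0$. By the Cayley--Hamilton theorem,
\[
\chi\bigl(\varepsilon\tfrac d{ds}\bigr)\bigl(\tfrac d{ds}\bigr)^mh_\varepsilon=0 .
\]
As $\varepsilon\to0$, the functions $h_\varepsilon$ converge uniformly to $h(W+sW_i)$. The $m$-th distributional derivative of the limit is therefore zero. Thus, on $Q$, the map $h$ is a polynomial of degree less than $\dim\fg$ in each coordinate separately. By interpolation it is a polynomial on $Q$.

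Suppose now that $H\in\fv\cap\ft$ is non-zero. The map $f_n$ sends $T$ into $Z$. Let $\phi\colon\ft\to\fz$ be the lift of $f_n\circ\exp$ with $\phi(0)=0$. What we have proved, applied to $c=\exp s_0H$ for all $s_0$, shows that $s\mapsto\phi(sH)$ is locally a polynomial. Hence it is a polynomial. By \ref{power}(1) and the injectivity of $\Lambda\to\pi_1G$, the map $X\mapsto\phi(X)-nX$ is $\Lambda$-periodic on $\ft$, hence bounded. It follows that $\phi(sH)=nsH$. So $f_n(\exp(sH/n))=\exp sH$ for all $n$ and $s$, and this contradicts \ref{power}(2).
\end{proof}

\section{Extensions of compact groups and nilpotent groups}

From now on $G$ acts by conjugation. We call $G$ \emph{admissible} if $\Phi$ is a $G$-homotopy equivalence for every $Y$. By Theorem \ref{main}, for a group which is not admissible this fails for every $Y$ with $\mathrm H^1(Y;\Z)\ne0$. In particular it fails for the circle and for all closed orientable surfaces of positive genus.

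\begin{proposition}\label{compact}
A Lie group with compact identity component is admissible if and only if it acts on $T$ through a finite group.
\end{proposition}

\begin{proof}
Here $\fg=\ft\oplus[\fg,\fg]$, and the second summand is invariant. If the action on $T$ is finite, an invariant norm on $\ft$, composed with the projection, gives (a). If it is infinite, it is unbounded on $\ft$. Then $\gamma_kH_k\to H\ne0$ for suitable $H_k\to0$, and (e) fails.
\end{proof}

For example, the semidirect product of a 2-torus with $\Z$, acting by an automorphism of infinite order, is not admissible.

\begin{proposition}\label{radical}
Suppose that $\pi_0G$ is finite, and that the radical $\fr$ of $\fg$ is nilpotent of class at most two or a semidirect product of two abelian Lie algebras. Then $G$ is admissible if and only if $\ft\cap[\fg,\fg]=0$.
\end{proposition}

\begin{proof}
The condition is sufficient by \ref{cases}(4). For the converse, let $\mathfrak s$ be a Levi subalgebra, so that $[\fg,\fg]=[\mathfrak s,\fg]+[\fr,\fr]$. The projection of $\fg$ onto its $\mathfrak s$-invariants kills the first summand, preserves the second, and fixes $\ft$. Hence $\ft\cap[\fg,\fg]\subset[\fr,\fr]$. Theorem \ref{bracket} applies to $\fv=[\fr,\fr]$: take the elements $A$ from $\fr$ in the first case, and from the abelian ideal in the second.
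\end{proof}

\begin{example}\label{heis}
Let $G$ be the group of real upper unitriangular $3\times3$ matrices modulo the integer points of its center. Then $\ft=[\fg,\fg]\ne0$. So this connected nilpotent group of dimension three is not admissible: \emph{already $\iota\colon G\to\Omega BG$ is not a $G$-homotopy equivalence.} Fixed points do not detect this. On the fixed set of any subgroup, $\Phi$ is the corresponding map for the centralizer of that subgroup, and so it is a homotopy equivalence by Corollary \ref{cases}.
\end{example}

Two further examples show that neither (e) nor the condition $\ft\cap[\fg,\fg]=0$ characterizes admissibility, even among connected nilpotent groups. Both use the indecomposable bivector $\kappa=e_1\wedge e_2+e_3\wedge e_4$ of $\R^4$.

\begin{example}
\emph{Condition \textup{(e)} is not sufficient.} Let $\fg=\R^4\oplus\bigwedge^2\R^4$ be the free nilpotent Lie algebra of class two on four generators. Let $G$ be the quotient of the corresponding simply connected group by $\exp\Z\kappa$. Then $\ft=\R\kappa$, and $G$ is not admissible by Proposition \ref{radical}. The adjoint action changes a vector by a decomposable bivector, and these form a closed cone. So if $X_k\to0$ and $\gamma_kX_k\to c\kappa$, then $c=0$. Thus (e) holds.
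\end{example}

\begin{example}
\emph{There is an admissible connected nilpotent group with $0\ne\ft\subset[\fg,\fg]$.} The 2-forms on $\R^4$ which annihilate $\kappa$ have a basis of decomposable forms $\phi_j=\alpha_j\wedge\beta_j$, $1\le j\le5$. For instance, take the four forms $e_i^*\wedge e_k^*$ with $i\le2<k$, together with $(e_1^*+e_3^*)\wedge(e_2^*-e_4^*)$. Let $\omega=e_1^*\wedge e_2^*$. The $3\times3$ matrices $P=E_{12}+E_{23}$ and $Q=E_{21}+2E_{32}$ have commutator $D=\operatorname{diag}(1,1,-2)$.

Let $\fg$ consist of the tuples $(\xi,z,R_1,\dots,R_5)$, where $\xi\in\R^4$, $z\in\R$, and each $R_j$ is a $3\times3$ matrix over $\R[x]/(x^5)$ of the form
\[
R_j=(\alpha_j(\xi)P+\beta_j(\xi)Q)\,x+y_jD\,x^2+O(x^3),\qquad y_j\in\R .
\]
The bracket of two tuples is $(0,\omega(\xi,\xi'),[R_1,R_1'],\dots,[R_5,R_5'])$. This defines a nilpotent Lie algebra. Let $\hat e_i$ be the tuple with $\xi=e_i$, $z=0$, and all $R_j$ linear in $x$. The element
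\[
H=[\hat e_1,\hat e_2]+[\hat e_3,\hat e_4]=(0,1,0,\dots,0)
\]
is central. Let $G$ be the quotient of the corresponding simply connected group by $\exp\Z H$, so that $\ft=\R H\subset[\fg,\fg]$.

Since $R_j$ is divisible by $x$, the coefficient of $x^6$ in $\tr R_j^3$ is well defined. It is invariant, and it equals $-6y_j^3$ when $\xi=0$. Taking real cube roots, we obtain continuous invariant functions $\tilde y_j$ which agree with $y_j$ where $\xi=0$.

For $\xi\ne0$, the map $\eta\mapsto(\phi_j(\eta,\xi))_j$ has kernel $\R\xi$, because $\kappa$ is indecomposable. It thus has constant rank, and $\omega(\cdot,\xi)$ vanishes on its kernel. Hence there are continuous functions $c_j$ on $\R^4\smallsetminus0$, homogeneous of degree zero and therefore bounded, with $\omega(\eta,\xi)=\sum_jc_j(\xi)\phi_j(\eta,\xi)$ for all $\eta$. Put
\[
u=z-\sum_jc_j(\xi)(y_j-\tilde y_j)\quad\text{for }\xi\neq0,\qquad u=z\quad\text{for }\xi=0 .
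\]
This function is continuous. The exponential of a tuple with first entry $\eta$ acts by fixing $\xi$, adding $\omega(\eta,\xi)$ to $z$, and adding $\phi_j(\eta,\xi)$ to $y_j$. So $u$ is invariant. Since $u(sH)=s$, condition (a) holds, and $G$ is admissible.
\end{example}

In every case settled above, admissibility coincides with condition (a). Whether (c) implies (a) in general remains open.

\end{document}
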